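\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\mm}{\circlearrowright}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Uniform Approximation of Multiplicative Monotonic Convolution Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the multiplicative monotonic convolution powers of a probability measure on the positive half-line follow a single convolution semigroup, with an error of order $1/n$. The constant is absolute, the rate is optimal, and the estimate is effective at all scales down to $1/n$. We also find the optimal rate for the moments of measures on the unit circle, and we show that the centered convolution admits no uniform approximation on the half-line.
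\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $\R_+=[0,\infty)$ or on the unit circle $\T$, and set
\[
\psi_\mu(z)=\int\frac{zt}{1-zt}\,d\mu(t),\qquad \eta_\mu(z)=\frac{\psi_\mu(z)}{1+\psi_\mu(z)}.
\]
These functions are analytic in $\Omega=\C\setminus\R_+$ in the first case, and in the unit disk in the second. Starting from Muraki's monotonic independence \cite{Mu}, Bercovici \cite{B} defined two multiplicative convolutions and proved that
\[
\eta_{\mu\mm\nu}=\eta_\mu\circ\eta_\nu,\qquad
\eta_{\mu\mm_0\nu}(z)=\eta_\mu\Big(\frac{\eta_\nu(\alpha z)}{\alpha}\Big),\quad \alpha=\int t\,d\mu(t).
\]
The first formula applies to all probability measures on $\R_+$, and Franz \cite{F} realized it by unbounded operators. A measure is \emph{infinitely divisible} if it has convolution roots of every order. Convolution semigroups will always be weakly continuous and start at $\delta_1$.

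The structure theory of \cite{B} leads to embedding theorems: apart from $\delta_0$ and Haar measure, every compactly supported infinitely divisible measure belongs to a semigroup (Theorems 3.7, 3.9, 4.4 and 4.7, in the numbering of the arXiv version). Belinschi \cite{Bel} removed the assumption of compact support for $\mm$ on $\R_+$. Anshelevich and Williams \cite{AW} characterized the convergence of additive monotonic powers to a given infinitely divisible law, and obtained partial results on $\T$. Recently Soong and Hasebe \cite{SH} proved a conjecture from \cite{FHS}: every weak limit of additive monotonic powers of growing order is infinitely divisible. They proved the same for $\mm$ on $\T$ when the roots tend to $\delta_1$.

These results are qualitative, and they require roots of arbitrarily high order. We ask what follows from the existence of a single root. For classical convolution this is the subject of Kolmogorov's uniform limit theorem, where Arak found the optimal rate $n^{-2/3}$ in the uniform distance; see \cite{AZ}. For free additive convolution see \cite{CG}. To our knowledge no such estimate was available for monotonic convolutions.

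Our main result, Theorem \ref{main}, associates with every $\nu\ne\delta_0$ on $\R_+$ an explicit $\mm$-semigroup $\{\mu_t\}$ such that
\[
\int_r^{2r}\big|\psi_{\nu^{\mm n}}(xe^{i\theta})-\psi_{\mu_n}(xe^{i\theta})\big|\,\frac{dx}{x}\le \frac{C(1+|\log r|)^3}{n\theta}
\]
for all $n\ge1$, $r>0$ and $0<\theta\le\pi$. The constant $C$ is absolute. No support, moment or smallness condition is imposed on $\nu$, and the powers of $n$ and $\theta$ are best possible. The embedding theorem for $\mm$ on $\R_+$ is a corollary, and so is the half-line analogue of the theorem of Soong and Hasebe. We also deduce that the largest possible distance from an $n$th power to the infinitely divisible laws, tested on functions of class $C^\gamma$, has the exact order $n^{-\min(\gamma,1)}$ when $\gamma\neq1$. On $\T$ we show, for both convolutions, that any fixed number of moments can be approximated at the optimal uniform rate $1/n$. For $\mm$ this requires a rotation in general, but not when the root is close to $\delta_1$. For $\mm_0$ on $\R_+$, even the qualitative statement turns out to be false.

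Two points are left unsettled. For $\gamma=1$ our upper and lower bounds differ by a factor $\log n$, and on the circle we do not determine the dependence on the number of moments.

As in \cite{AW}, we compare the iterates of a map $F$ with the flow of the vector field $F-\mathrm{id}$. The difficulty is that we need the comparison close to the boundary, where $F$ can be far from the identity. We use hyperbolic geometry and the Hayman--Wu theorem, whose relevance to orbits of semigroups is known (see \cite{BZ}). The use of the Schwarz--Pick lemma to align consecutive increments in Lemma \ref{sums} also appears in \cite{SH}.

\section{Iterates and Flows in a Strip}

We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. In this section $c$ and $C$ denote positive absolute constants. The $j$th iterate of a map $F$ is written $F^j$.

On the strip $S=\{w=x+iv:|v|<\pi/2\}$ put $y(w)=\cos v$. The hyperbolic metric is $|dw|/y(w)$, and its distance $\rho$ satisfies
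\begin{equation}\label{dist}
\cosh\rho(w,w')=\frac{\cosh(x-x')-\sin v\sin v'}{y(w)y(w')}.
\end{equation}
Balls, gradients and Lipschitz conditions refer to this metric. The function $\log y$ is $1$-Lipschitz. Thus, on a ball of bounded radius around $w$, the distance $\rho$ is comparable to the Euclidean distance divided by $y(w)$. For an analytic map $f:S\to S$ we set $Df(w)=|f'(w)|y(w)/y(f(w))\le1$.

Fix an analytic map $F:S\to S$ which is real on $\R$ and satisfies
\begin{equation}\label{adm}
0\le\Im F(w)\le\Im w\quad\text{for }\Im w\ge0,
\end{equation}
and put $\Phi(w)=F(w)-w$. By symmetry, we may always assume that a given point has $v\ge0$. The Poisson formula for $\Im\Phi$ in the upper half of $S$ yields a function $\xi$ with $0\le\xi\le1/2$ such that
\begin{equation}\label{rep}
\Phi(w)=\Phi(0)-\int_\R\big(\tanh(w-p)+\tanh p\big)\xi(p)\,dp.
\end{equation}
If $\xi=0$ then $F$ is a translation and Theorem \ref{strip} below is trivial, so we exclude this case. Define
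\[
\kappa(w)=\int_\R\frac{\xi(p)\,dp}{|\cosh(w-p)|^2},\quad s=\frac{|\Phi|}{y},\quad \sigma=s+\kappa,\quad d(w)=\rho(w,F(w)).
\]
Then
\begin{equation}\label{kappa}
\Im\Phi(w)=-\kappa(w)\sin v\cos v,\qquad |\Phi'(w)|\le\kappa(w)\le\frac{v}{\sin v\cos v}.
\end{equation}
Since $|\tanh w|\le1/y(w)$, the function $\log\kappa$ is $2$-Lipschitz. The gradient of $s$ has length at most $\sigma$, so $\log\sigma$ is $3$-Lipschitz. The map $e^{2w}\mapsto e^{2\Phi(w)}$ takes the upper half-plane to the lower one. The Schwarz--Pick lemma and (\ref{kappa}) therefore give
\begin{equation}\label{pick}
|\sinh(\Phi(w)-\Phi(w'))|^2\le\kappa(w)\kappa(w')|\sinh(w-w')|^2,\qquad v,v'\ge0.
\end{equation}

Let $S_0=\{|v|\le1/4\}$. From (\ref{kappa}) we get
\begin{equation}\label{outer}
\sigma(w)\lesssim s(w),\qquad y(F(w))-y(w)\approx\kappa(w)y(w),\qquad w\notin S_0,
\end{equation}
and hence $\kappa(w)\lesssim y(F(w))/y(w)$ throughout $S$. In $S_0$ we have $\kappa\le1.1$ and, by (\ref{rep}), $\Re\Phi'\le-\kappa\cos(1/2)$. Thus $|F'|^2\le1-\kappa/2$ there, and
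\begin{equation}\label{inner}
|F'(w)|\le1-\kappa(w)/4,\qquad w\in S_0.
\end{equation}
The function $d$ is $2$-Lipschitz, $d\circ F\le d$, and $d\le s$. If $d(w)\le3$, then $s(w)\approx d(w)$, $y(F(w))\approx y(w)$ and $\sigma(w)\lesssim1$.

Along a solution of $dw/dt=\Phi(w)$ the number $|v|$ decreases, and $\Phi$ grows at most linearly in closed substrips. The solutions therefore exist for all $t\ge0$. They define a semigroup of univalent maps $\varphi_t:S\to S$ which satisfy (\ref{adm}). Since $\Phi\circ\varphi_t=\varphi_t'\Phi$, we have
\[
s(\varphi_t(w))=s(w)D\varphi_t(w),
\]
so $s$ decreases along the flow. Pick's inequality
\begin{equation}\label{pick2}
|a_2|\le2|a_1|(1-|a_1|),
\end{equation}
valid for univalent self-maps $a_1z+a_2z^2+\cdots$ of the disk, shows that $\log D\varphi_t$ is $2$-Lipschitz.

On $\R$ we have $-1\le\Phi'=-\kappa<0$. Thus $F$ and $\varphi_t$ are nondecreasing and $1$-Lipschitz on $\R$. They move $x$ in the direction of $\Phi(x)$ without crossing a zero of $\Phi$. Moreover, $\varphi_1(x)$ lies between $x$ and $F(x)$, and $|F(x)-\varphi_1(x)|\le|\Phi(x)-\Phi(F(x))|$. Telescoping gives
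\[
|F^n(x)-\varphi_n(x)|\le|\Phi(x)|\le2|\varphi_1(x)-x|.
\]
We now fix $n\ge1$ and set
\[
N(w)=1+|\varphi_n(x)-x|,\qquad x=\Re w.
\]
This is a $1$-Lipschitz function of $x$. It does not increase along real orbits of $F$ or of the flow, and
\begin{equation}\label{real}
\sum_{j<n}|\Phi(F^j(x))|=|F^n(x)-x|\le3N(x).
\end{equation}
Given $w$, we write $w_j=F^j(w)$, and $y_j,\kappa_j,s_j,\sigma_j$ for the values of $y,\kappa,s,\sigma$ at $w_j$. Since $\rho(w_j,F^j(x))\le\rho(w,x)$, formula (\ref{dist}) gives
\begin{equation}\label{drift}
|\Re w_j-F^j(x)|\le\log\frac{2y_j}{y_0},\qquad N(w_j)\le N(w)+\log\frac{2y_j}{y_0}.
\end{equation}

We begin with three estimates for the flow.

\begin{lem}\label{flow}
For every $w=x+iv\in S$ we have
\begin{enumerate}
\item $\int_0^\infty s(\varphi_t(w))e^{-\rho(a,\varphi_t(w))}\,dt\lesssim1$ for all $a\in S$;
\item $\sigma(w)D\varphi_t(w)\lesssim N(\varphi_{n/4}(x))/(ny(w))\le N(w)/(ny(w))$ for $t\ge n/2$;
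\item $\sigma(\varphi_t(w))\lesssim\sigma(w)$ for $t\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
The Koenigs function $h$ of the semigroup is univalent \cite{BCD}. It satisfies $h\circ\varphi_t=h+t$ if $\Phi$ has no zero, and $h\circ\varphi_t=e^{\Phi'(p)t}h$ if $\Phi(p)=0$. In the second case $p$ and $\Phi'(p)$ are real. Each nonconstant orbit is thus a simple arc in the preimage of a line. The Hayman--Wu theorem \cite{HW} states that the preimage of a line under a univalent function on the disk has length bounded by an absolute constant. Identify $S$ with the disk so that $a$ corresponds to $0$. The integral in (1) is then at most twice the Euclidean length of the orbit, and (1) follows.

For (2), the Lipschitz conditions allow us to replace a point $w\in S_0$ by $x+i/2$. So assume $w\notin S_0$; the left side is then $\lesssim s(\varphi_t(w))$. Put $N'=N(\varphi_{n/4}(x))$. During the time interval $[n/4,n/2]$ the orbit of $x$ travels at most $N'-1$. Hence there is a subinterval of length at least $n/(4N')$ on which it stays within distance $1$ of a point $a\in\R$. For $\tau$ in this subinterval,
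\[
\rho(a,\varphi_\tau(w))\le1+\rho(x,w)\le1+\log(2/y(w)),\qquad s(\varphi_\tau(w))\ge s(\varphi_t(w)).
\]
Now (2) follows from (1).

As long as the orbit is outside $S_0$, (3) follows from $\sigma\lesssim s$. Once it enters $S_0$, it stays at bounded distance from a real orbit, so we may assume $w=x$. If $|\varphi_t(x)-x|\le1$ we use the Lipschitz condition on $\log\sigma$. Otherwise
\[
\kappa(\varphi_t(x))\lesssim\Big|\int_x^{\varphi_t(x)}\kappa(p)\,dp\Big|\le|\Phi(x)|,
\]
while $s(\varphi_t(x))\le s(x)$ in any case.
\end{proof}

Next we consider a single application of $F$. Short steps are close to the flow, and long steps end at points where the flow contracts strongly.

\begin{lem}\label{step}
\begin{enumerate}
\item If $d(w)\le3$ and $t\ge0$, then
\[
\rho(\varphi_t(F(w)),\varphi_{t+1}(w))\lesssim\kappa(w)s(w)D\varphi_t(w)\lesssim\kappa(w)s(\varphi_{t+1}(w)).
\]
\item If $d(w)\ge1$, $ny(w)\ge1$ and $t\ge n/2$, then $D\varphi_t(F(w))\lesssim N(w)/(ny(w))$.
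\end{enumerate}
\end{lem}

\begin{proof}
In case (1), the arc $\{\varphi_\tau(w):0\le\tau\le1\}$ has length at most $s(w)\lesssim1$. On it we have $|\Phi'|\lesssim\kappa(w)\lesssim1$ and $|\Phi|\lesssim|\Phi(w)|$. Consequently
\[
|\varphi_1(w)-F(w)|\le\int_0^1|\Phi(\varphi_\tau(w))-\Phi(w)|\,d\tau\lesssim\kappa(w)|\Phi(w)|,
\]
and $D\varphi_1(w)\gtrsim1$. Both inequalities follow, because $\log D\varphi_t$ is Lipschitz.

In case (2), put $w'=F(w)$ and $x'=\Re w'$. By Lemma \ref{flow}(2) it suffices to prove
\begin{equation}\label{exit}
\sigma(w')y(w')\gtrsim y(w),\qquad N(\varphi_{n/4}(x'))\lesssim N(w).
\end{equation}
The first inequality is clear if $|\Phi(w')|\ge cy(w)$. Otherwise $|\Phi(w')|\le c\min(1,|\Phi(w)|)$, since $s(w)\ge1$. For small $c$ this implies $|\sinh(\Phi(w)-\Phi(w'))|\ge\frac12|\sinh\Phi(w)|$. As $w'-w=\Phi(w)$, inequality (\ref{pick}) gives $\kappa(w)\kappa(w')\ge1/4$. Hence $\kappa(w')\gtrsim y(w)/y(w')$, as required.

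Applied to $w$ and $x$, (\ref{pick}) gives $|\sinh(\Phi(w)-\Phi(x))|^2\lesssim\kappa(x)/y(w)\le n\kappa(x)$. With $N=N(w)$ and $A=n\kappa(x)e^{-2N}$, we deduce that
\[
|x'-x|\le CN+\tfrac12\log(1+A).
\]
As long as $|\varphi_\tau(x')-\varphi_\tau(x)|\ge1$ and $\tau\le n$, this distance decreases at a rate at least $c\kappa(\varphi_\tau(x))\ge cA/n$. At time $n/4$ it is therefore at most
\[
\max\{1,\,CN+\tfrac12\log(1+A)-cA/4\}\lesssim N.
\]
This proves the second inequality in (\ref{exit}).
\end{proof}

The following lemma sums these quantities along a discrete orbit.

\begin{lem}\label{sums}
For every $w\in S$ we have
\begin{enumerate}
\item $\sum_{j<n}\min(1,d(w_j))\lesssim N(w)/y(w)$;
\item $\sum_{j<n}\min(\kappa_j,s_j)N(w_j)/y_j\lesssim N(w)^2/y(w)$ if $d(w)\le3$;
\item $\sum_{j\ge0}\kappa_js_j\lesssim s(w)$ if $d(w)\le3$ and $w\in S_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume first that $w\in S_0$, and put $a_j=F^j(x)$. By (\ref{inner}), $|w_{j+1}-a_{j+1}|\le(1-c\kappa_j)|w_j-a_j|$. Therefore
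\[
\sum_j|\Phi(w_j)-\Phi(a_j)|\lesssim\sum_j\kappa_j|w_j-a_j|\lesssim1,
\]
and (\ref{real}) gives $\sum_{j<n}s_j\lesssim N(w)$. If also $d(w)\le3$, then (\ref{inner}) on the segment $[w_j,w_{j+1}]$ gives $|\Phi(w_{j+1})|\le(1-c\kappa_j)|\Phi(w_j)|$. This proves (3).

For general $w$, apply the bound on $\sum s_j$ at the first point of the orbit in $S_0$. Together with (\ref{drift}), it takes care of all terms in (1) and (2) with $w_j\in S_0$. By (\ref{outer}) and (\ref{drift}), the remaining terms of (2) add up to at most
\[
CN(w)\sum_j\frac{y_{j+1}-y_j}{y_j^2}\Big(\frac{y_j}{y_0}\Big)^{1/2}\lesssim\frac{N(w)}{y_0},
\]
where we used $y_{j+1}\approx y_j$.

To finish (1), fix an absolute constant $q>1$ close to $1$. Divide the indices $j<n$ with $w_j\notin S_0$ into blocks according to the condition $q^m\le y_j/y_0<q^{m+1}$. Consider a block $i\le j\le i'$. By (\ref{outer}), $\sum_{i\le j<i'}\kappa_j\lesssim q-1$. By (\ref{drift}), the points $w_j$ of the block are at bounded Euclidean distance from $b_j=F^{j-i}(\Re w_i)$.

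Discard the index $i'$, and also the initial indices for which $|\Phi(b_j)|>1$; by (\ref{real}) there are at most $3N(w_i)$ of the latter. For the remaining indices $|\Phi(w_j)|\lesssim1$. Then (\ref{pick}) gives, for two consecutive ones,
\[
|\Phi(w_{j+1})/\Phi(w_j)-1|\lesssim\kappa_j+\kappa_{j+1}.
\]
If $q$ is close enough to $1$, all these numbers $\Phi(w_j)$ lie in a sector of opening $\pi/2$. Hence $\sum|\Phi(w_j)|\lesssim|\sum\Phi(w_j)|\lesssim N(w_i)$, because the last sum telescopes. The whole block thus contributes at most $CN(w_i)/y_i\lesssim(N(w)+m)q^{-m}/y_0$. Summation over $m$ proves (1).
\end{proof}

For $n\ge2$ we pass from $\varphi_n$ to $F^n$ through the intermediate map
\[
H=\varphi_l\circ F^k,\qquad k=\lfloor n/2\rfloor,\quad l=n-k.
\]

\begin{lem}\label{first}
If $ny(z)\ge N(z)$, then $\rho(H(z),\varphi_n(z))\lesssim N(z)^3/(ny(z))$.
\end{lem}

\begin{proof}
Let $d(w)\le3$ and $0\le i\le k$. Telescoping, and using Lemmas \ref{step}(1), \ref{flow}(2) and \ref{sums}(2), we obtain
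\begin{equation}\label{good}
\rho(\varphi_l(F^i(w)),\varphi_{l+i}(w))\lesssim\sum_{j<i}\frac{\kappa_js_j}{\sigma_j}\,\frac{N(w_j)}{ny_j}\lesssim\frac{N(w)^2}{ny(w)}.
\end{equation}
If $d(w)\le1$, this applies throughout the ball of radius $1$ around $w$. The image of that ball under $\varphi_l\circ F^i$ then has diameter $\lesssim D\varphi_l(w)+N(w)^2/(ny(w))$, and the Schwarz lemma gives
\begin{equation}\label{der}
D(\varphi_l\circ F^i)(w)\lesssim D\varphi_l(w)+\frac{N(w)^2}{ny(w)}.
\end{equation}
For $i=0$ this is true without any condition on $d(w)$.

Suppose now that $d(w)\ge1$ and $ny(w)\ge1$. Let $j\in\{1,\dots,k\}$ be the largest index with $d(w_{j-1})\ge1$. We have $DH(w)\le D(\varphi_l\circ F^{k-j})(w_j)$, and (\ref{der}) applies at $w_j$ with $i=k-j$. Use Lemma \ref{step}(2) at $w_{j-1}$, and then (\ref{drift}), to bound the result. Since $\sigma(w)\ge1$, Lemma \ref{flow}(2) also bounds $D\varphi_n(w)$. We find
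\begin{equation}\label{bad}
DH(w)+D\varphi_n(w)\lesssim\frac{N(w)^2}{ny(w)}.
\end{equation}

Follow the vertical segment from $z$ to $x=\Re z$, and then the real segment from $x$ to $\varphi_n(x)$. On this path $N\le N(z)$ and $y\ge y(z)$. At its end, $d=|\Phi(\varphi_n(x))|\le N(z)/n\le1$. Apply (\ref{good}) with $i=k$ at the first point of the path where $d\le1$, and integrate (\ref{bad}) up to that point. The lemma follows because $\int|dw|/y(w)^2\lesssim1/y(z)+N(z)$ along the path.
\end{proof}

Put $Q(w)=y(w)/|\cosh w|^2$. This is the size of the derivative of $\tanh$ in the hyperbolic metric, and $\log Q$ is $3$-Lipschitz.

\begin{lem}\label{second}
There is an absolute constant $C_1\ge2$ with the following property. If $N=N(z)$ and $y=y(z)$ satisfy $ny\ge C_1N^3$, then $s(H(z))\lesssim N/(ny)$ and
\begin{multline*}
|\tanh F^n(z)-\tanh\varphi_n(z)|\\
\lesssim\frac{N^3}{ny}\big(Q(F^n(z))+Q(\varphi_n(z))\big)+\Big(\frac{y(H(z))}{y}\Big)^{1/2}(sQ)(H(z)).
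\end{multline*}
\end{lem}

\begin{proof}
Put $\varepsilon=N/(ny)\le1/C_1$, and let subscripts refer to the orbit of $z$. Since $d(z_j)$ decreases, Lemma \ref{sums}(1) gives $s_j\approx d(z_j)\lesssim\varepsilon$ for $j\ge k$, provided $C_1$ is large. The points $\zeta_j=\varphi_{n-j}(z_j)$, $k\le j\le n$, lead from $H(z)$ to $F^n(z)$. They satisfy $s(\zeta_j)\le s_j\lesssim\varepsilon$, which proves the first assertion. By Lemma \ref{step}(1),
\[
\rho(\zeta_j,\zeta_{j+1})\lesssim\kappa_js(\zeta_j)\le\kappa_js_j.
\]
Let $J$ be the first index in $[k,n]$ with $z_J\in S_0$, or $J=n$ if there is none. Lemma \ref{sums}(3) gives $\rho(\zeta_J,F^n(z))\lesssim\varepsilon$, and Lemma \ref{first} bounds $\rho(\zeta_k,\varphi_n(z))$. These two distances account for the first term on the right side.

It remains to compare $\zeta_k$ with $\zeta_J$. Put $m=\sum_{k\le j<J}\kappa_j$. For $k\le j<J$, Lemma \ref{flow}(3) and (\ref{outer}) give $\sigma(\zeta_j)\lesssim s_j\lesssim\varepsilon$. As the gradient of $s$ is bounded by $\sigma$, we get $s(\zeta_{j+1})\le(1+C\varepsilon\kappa_j)s(\zeta_j)$. Also $\rho(\zeta_k,\zeta_j)\lesssim\varepsilon m$ for $j\le J$. Hence $(sQ)(\zeta_j)\le e^{C\varepsilon m}(sQ)(\zeta_k)$, and
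\[
|\tanh\zeta_J-\tanh\zeta_k|\lesssim me^{C\varepsilon m}(sQ)(\zeta_k).
\]
Finally, by (\ref{outer}),
\[
m\lesssim\log\frac{y_J}{y}\le\log\frac{y(\zeta_J)}{y}\le\log\frac{y(\zeta_k)}{y}+C\varepsilon m.
\]
For large $C_1$ this implies $m\lesssim\log(y(\zeta_k)/y)$, and then $me^{C\varepsilon m}\lesssim(y(\zeta_k)/y)^{1/2}$.
\end{proof}

The last term of Lemma \ref{second} will be controlled on average. This gives the estimate on which the next section depends.

\begin{thm}\label{strip}
For all $n\ge1$, $u\in\R$ and $0\le v<\pi/2$,
\[
I(v):=\int_{u-1}^{u+1}|\tanh F^n(x+iv)-\tanh\varphi_n(x+iv)|\,dx\lesssim\frac{(1+|u|)^3}{n\cos v}.
\]
\end{thm}

\begin{proof}
Put $N=N(u)$, $y=\cos v$ and $E=\exp(-\frac14\max(N-|u|,0))$. Since $N^3E\lesssim(1+|u|)^3$, it suffices to prove that $I(v)\lesssim N^3E/(ny)$.

Let $f$ be one of the maps $\varphi_n,H,F^n$. The points $f(u)$ lie on the same side of $u$, at distance at least $N-1$, so $\sech f(u)\lesssim E^4$. We have $Q\le\Re\sech$, and $\Re\sech$ is a positive harmonic function on $S$. Therefore
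\begin{equation}\label{mean}
\int_{u-1}^{u+1}Q(f(x+iv))\,dx\lesssim\sech f(u)\lesssim E^4.
\end{equation}
For $v\le1/2$ this is Harnack's inequality. For $v\ge1/2$ it follows from the Poisson formula in $\Sigma=\{|\Im w|\le v\}$, because harmonic measure at $u$ has density $\gtrsim1$ on the segment of integration.

Assume first that $ny\ge8C_1N^3$, so that Lemma \ref{second} applies on this segment. By (\ref{mean}), the first term in that lemma contributes at most $CN^3E/(ny)$. For $\beta=2^iy\le1$, $i\ge0$, let $A_\beta$ be the integral of $(sQ)(H(x+iv))$ over those $x\in[u-1,u+1]$ for which $\beta\le y(H(x+iv))<2\beta$. We claim that
\begin{equation}\label{two}
A_\beta\lesssim\frac{NE^4}{ny},\qquad A_\beta\lesssim\frac{N}{n\beta}.
\end{equation}
The first bound follows from (\ref{mean}) and the estimate for $s\circ H$. It implies the second when $v\le1/2$.

For $v\ge1/2$, consider the subharmonic function
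\[
U(w)=\frac{|\Phi(w)|}{|\beta+\cosh w|^2}.
\]
It is bounded on $\Sigma$, and $sQ\le4U$ at points where $y(w)\ge\beta$. If $a=i\arccos\beta$ and $\Im w\ge0$, then (\ref{dist}) gives
\[
e^{\rho(a,w)}\le\frac{2(|\cosh w|^2+\beta^2)}{\beta y(w)}\le\frac{2|\beta+\cosh w|^2}{\beta y(w)}.
\]
By Lemma \ref{flow}(1) and symmetry,
\begin{equation}\label{orbit}
\int_0^\infty U(\varphi_t(w))\,dt\lesssim1/\beta,\qquad w\in S.
\end{equation}
Let $P[\,\cdot\,]$ denote the Poisson extension from $\partial\Sigma$ to $\Sigma$. All our maps leave $\Sigma$ invariant, and $U\circ\varphi_t\le P[U\circ\varphi_t]$. Hence, for $0\le t\le l$,
\[
A_\beta\lesssim P[U\circ H](u)\le P[U\circ\varphi_t]\big(\varphi_{l-t}(F^k(u))\big).
\]
The real point $\varphi_{l-t}(F^k(u))$ travels at most $N-1$. It therefore stays within distance $1$ of some $b\in\R$ during a time interval of length at least $l/N$. On that interval Harnack's inequality gives $A_\beta\lesssim P[U\circ\varphi_t](b)$. Averaging in $t$ and using (\ref{orbit}) proves the second bound in (\ref{two}).

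We now take the geometric mean of the two bounds, with weights $1/4$ and $3/4$. The last term of Lemma \ref{second} contributes at most a constant times
\[
\sum_\beta\Big(\frac\beta y\Big)^{1/2}A_\beta\lesssim\frac{NE}{ny^{3/4}}\sum_\beta\beta^{-1/4}\lesssim\frac{NE}{ny}.
\]

It remains to treat the case $ny<8C_1N^3$. Put $y_*=\min(1,8C_1N^3/n)$ and $v_*=\arccos y_*$. Then $I(v_*)\lesssim E$. If $y_*<1$, this was just proved. If $y_*=1$, it holds because, for $|x-u|\le1$, the real numbers $F^n(x)$ and $\varphi_n(x)$ have the same sign and modulus at least $N-|u|-2$ whenever the latter is positive. Since $|\partial_v\tanh f(x+iv)|\le Q(f(x+iv))/\cos v$, estimate (\ref{mean}) now gives
\[
I(v)\lesssim E\Big(1+\log\frac{y_*}{y}\Big)\le\frac{Ey_*}{y}\lesssim\frac{N^3E}{ny}.\qedhere
\]
\end{proof}

\section{Measures on the Positive Half-Line}

By \cite{BB}, the functions $\eta_\mu$ with $\mu\ne\delta_0$ are precisely the analytic maps $\eta:\Omega\to\Omega$ which commute with conjugation, tend to $0$ at $0-$, and satisfy $\arg z\le\arg\eta(z)\le\pi$ for $\Im z>0$. The map $w\mapsto-e^{2w}$ takes $S$ conformally onto $\Omega$. Define $F_\mu:S\to S$ by $\eta_\mu(-e^{2w})=-e^{2F_\mu(w)}$. The maps obtained this way are exactly the maps $F$ of the preceding section for which $F(x)\to-\infty$ as $x\to-\infty$. We have
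\begin{equation}\label{dict}
F_{\mu\mm\nu}=F_\mu\circ F_\nu,\qquad \psi_\mu(-e^{2w})=-\tfrac12(1+\tanh F_\mu(w)).
\end{equation}

\begin{thm}\label{main}
Let $\nu\ne\delta_0$ be a probability measure on $\R_+$. There is a $\mm$-semigroup $\{\mu_t:t\ge0\}$ of probability measures on $\R_+$ whose transforms $\eta_{\mu_t}$ form the flow of the vector field $z\log(\eta_\nu(z)/z)$. It satisfies
\[
\int_r^{2r}\big|\psi_{\nu^{\mm n}}(xe^{i\theta})-\psi_{\mu_n}(xe^{i\theta})\big|\,\frac{dx}{x}\le \frac{C(1+|\log r|)^3}{n\theta}
\]
for all $n\ge1$, $r>0$ and $0<\theta\le\pi$, with an absolute constant $C$.
\end{thm}

\begin{proof}
For $F=F_\nu$, the vector field $\Phi$ is the one in the statement, written in the coordinate $w$. Since $\Phi$ is Lipschitz on $\R$, each $\varphi_t$ is an increasing homeomorphism of $\R$. Hence $\varphi_t=F_{\mu_t}$ for probability measures $\mu_t$, and these form a semigroup. The inequality follows from (\ref{dict}) and Theorem \ref{strip}, applied with $u=\frac12\log r$ and $v=(\pi-\theta)/2$, after complex conjugation.
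\end{proof}

By the mean value property, $|\psi_{\nu^{\mm n}}-\psi_{\mu_n}|\le C_L/n$ on each compact set $L\subset\Omega$, uniformly in $\nu$. In the following consequence, the implication from (2) to (3) is the embedding theorem of \cite{B,Bel}.

\begin{cor}\label{kh}
For a probability measure $\mu\ne\delta_0$ on $\R_+$, the following are equivalent:
\begin{enumerate}
\item $\mu$ is a weak limit of measures $\nu_j^{\mm n_j}$ with $n_j\to\infty$;
\item $\mu$ is $\mm$-infinitely divisible;
\item $\mu=\mu_1$ for some $\mm$-semigroup $\{\mu_t\}$.
\end{enumerate}
When they hold, $\eta_\mu$ is univalent.
\end{cor}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1). Assume (1), and let $\varphi^{(j)}_t$ be the flow of $V_j=n_j(F_{\nu_j}-\mathrm{id})$. By Theorem \ref{main}, $\varphi_1^{(j)}\to F_\mu$ locally uniformly. For real $x$ we have $F_\mu'(x)>0$ and
\[
|V_j(x)|\,(\varphi_1^{(j)})'(x)=|V_j(\varphi_1^{(j)}(x))|\le|\varphi_1^{(j)}(x)-x|.
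\]
Thus the $V_j$ are uniformly bounded on $[-1,1]$. Let $\kappa^{(j)}$ be the function $\kappa$ associated with $F_{\nu_j}$. The integral of $n_j\kappa^{(j)}$ over $[-1,1]$ equals $V_j(-1)-V_j(1)$, so these functions are locally uniformly bounded in $S$. By (\ref{kappa}), a subsequence of $V_j$ converges to a vector field $V$.

For $t\le1$, the point $\varphi_t^{(j)}(0)$ lies between $0$ and $\varphi_1^{(j)}(0)$. By the Schwarz--Pick lemma, orbits which start in a compact set stay in a compact set up to time $1$. The flows therefore converge to the flow $\varphi_t$ of $V$, which satisfies (\ref{adm}) and $\varphi_1=F_\mu$. For $t\le1$ the number $\varphi_t(x)$ lies between $x$ and $F_\mu(x)$, so it tends to $-\infty$ with $x$. The maps $\varphi_t$ thus come from a semigroup of probability measures, and they are univalent.
\end{proof}

We will use repeatedly the fact that the Cauchy transform of a finite measure with two atoms is not univalent in the upper half-plane. Indeed, it has the nontangential behavior of a simple pole at each atom. By Rouch\'e's theorem, it takes the value $-iR$ near both atoms when $R$ is large.

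For $0<\gamma<2$ define
\[
W_\gamma(\mu,\mu')=\sup\Big\{\Big|\int f\Big(\frac{t}{1+t}\Big)\,d(\mu-\mu')(t)\Big|:\|f\|_{C^\gamma[0,1]}\le1\Big\},
\]
where the H\"older norm is understood as the Lipschitz norm when $\gamma=1$. These distances metrize weak convergence. Let
\[
e_\gamma(n)=\sup_\nu\inf_\mu W_\gamma(\nu^{\mm n},\mu),
\]
where $\nu$ runs over all probability measures on $\R_+$, and $\mu$ over the $\mm$-infinitely divisible ones.

\begin{thm}\label{rates}
For large $n$, and with constants depending only on $\gamma$, we have
\[
e_\gamma(n)\approx n^{-\min(\gamma,1)}\quad(\gamma\ne1),\qquad \frac1n\lesssim e_1(n)\lesssim\frac{\log n}{n}.
\]
For $\nu\ne\delta_0$, the upper bounds are achieved by the measures $\mu_n$ of Theorem \ref{main}.
\end{thm}

\begin{proof}
We begin with the upper bounds. The measure $\delta_0$ is infinitely divisible, so let $\nu\ne\delta_0$. Since $\int t/(1+t)\,d\mu=-\psi_\mu(-1)$, linear functions $f$ contribute $O(1/n)$. We may thus assume $f(0)=f(1)=0$. The function $x\mapsto f(1/(1+e^x))$ is then a sum of functions supported in the intervals $[j-1,j+1]$, $j\in\mathbb Z$, with $C^\gamma$ norms $O(e^{-\min(\gamma,1)|j|})$. It suffices to estimate the contribution of one such function $g$, normalized to have norm one, with a constant $O((1+|j|)^3)$.

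We use a pseudoanalytic extension in the manner of Dyn'kin \cite{D}. Let $g_\delta$ be the convolution of $g$ with a smooth, even, compactly supported mollifier of width $\delta$. Let $\chi$ be a smooth cutoff which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put
\[
G(x+i\theta)=\chi(\theta)\big(g_\delta(x)+i\theta g_\delta'(x)\big),\qquad\delta=\max(|\theta|,1/n).
\]
We have $\|g-g_{1/n}\|_\infty\lesssim n^{-\gamma}$. The bounds $|\partial_\delta g_\delta|\lesssim\delta^{\gamma-1}$ and $|g_\delta''|+|\partial_\delta g_\delta'|\lesssim\delta^{\gamma-2}$ give $|\bar\partial G|\lesssim\min(|\theta|n^{2-\gamma},|\theta|^{\gamma-1})$. By the Cauchy--Pompeiu formula,
\[
\int g_{1/n}(-\log t)\,d\mu(t)=\frac1\pi\iint\bar\partial G(x+i\theta)\,\psi_\mu(e^{x+i\theta})\,dx\,d\theta.
\]
Theorem \ref{main} bounds the contribution of $g$ by a constant times
\[
n^{-\gamma}+(1+|j|)^3\int_0^2\min(\theta n^{2-\gamma},\theta^{\gamma-1})\,\frac{d\theta}{n\theta},
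\]
and this has the required order in all three cases.

Next we prove that $e_\gamma(n)\gtrsim1/n$. Write $\mathcal Sf$ for the Schwarzian derivative of $f$. Nehari's inequality \cite{N} states that $|\mathcal Sf(0)|\le6(1-|f'(0)|^2)$ for univalent self-maps of the disk which fix $0$. Apply it to $F_\mu-F_\mu(0)$ in the coordinate $\tanh(w/2)$, whose Schwarzian derivative is $-1/2$. By Corollary \ref{kh}, every infinitely divisible $\mu\ne\delta_0$ satisfies
\[
\Lambda(\mu):=\mathcal SF_\mu(0)-1+F_\mu'(0)^2\le0.
\]
Let $\tau=1/n$, and define $\nu$ by $F_\nu(w)=w-\operatorname{artanh}(\tau\tanh w)$. This is the case of (\ref{rep}) in which $\xi$ equals $1/2$ on $\{|\tanh p|\le\tau\}$ and $0$ elsewhere. We have $F_\nu(0)=0$, $F_\nu'(0)=1-\tau$ and $\mathcal SF_\nu(0)=2\tau(1+\tau)$. The chain rule gives
\[
\Lambda(\nu^{\mm n})=\big(1-(1-\tau)^{2n}\big)\frac{3\tau}{2-\tau}\gtrsim\frac1n.
\]
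Now $\Lambda(\mu)$ is a function of the first four moments of $t/(1+t)$. It is Lipschitz, uniformly in $n$, near the moments of $\nu^{\mm n}$, because $F_\nu^n(0)=0$ and $(F_\nu^n)'(0)\ge1/4$. The lower bound follows.

Finally, let $\gamma<1$. For the measure $\frac12(\delta_{m-h}+\delta_{m+h})$ one computes
\begin{equation}\label{twopoint}
\eta(z)=mz+\frac{h^2z^2}{1-mz}.
\end{equation}
Let $\nu_n$ be this measure with $h=1/n$ and $m=1+h$. Let $g:(0,\infty)\to(0,1/m)$ be the inverse of the restriction of $\eta$ to $(0,1/m)$. Then $\eta(1)=1$, $\eta'(1)=2$, $g(1)=1/(m+h)$ and $g(z)\le z/m$. For $0<z\le1$ and $1\le j\le n$ it follows that $1-mg^j(z)\gtrsim j/n$, and hence
\[
1\le\eta'(g^j(z))\le1+C(n^{-1}+j^{-2}).
\]
Thus $(g^j)'\approx1$ on $(0,1]$ for $j\le n$. The points $g^{n-1}(1)$ and $g^n(1)$ are therefore comparable to $1$, and their distance is comparable to $1/n$. Both solve $\eta^n(z)=1$. Such a solution gives an atom of $\nu_n^{\mm n}$ at $1/z$, with mass $1/(z(\eta^n)'(z))$. So $\nu_n^{\mm n}$ has two atoms of mass $\gtrsim1$ at distance $\approx1/n$. Call one of them $t_n$.

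Suppose that $W_\gamma(\nu_n^{\mm n},\lambda_n)=o(n^{-\gamma})$ along a subsequence, with $\lambda_n$ infinitely divisible. Rescale by $t=t_n(1+x/n)$. A fixed smooth, compactly supported function of $x$ has $C^\gamma$ norm $O(n^\gamma)$ as a function of $t/(1+t)$. Along a further subsequence, both rescaled measures thus have the same vague limit $\lambda$, and $\lambda$ has two atoms. On the upper half-plane,
\[
\frac1n\psi_{\lambda_n}\Big(\frac{1+\zeta/n}{t_n}\Big)\longrightarrow-\int\frac{d\lambda(x)}{\zeta+x}
\]
locally uniformly. The functions on the left are univalent, while the limit is neither univalent nor constant. This contradicts Hurwitz's theorem.
\end{proof}

The lower bounds show that neither $n^{-1}$ nor $\theta^{-1}$ can be replaced by a better power in Theorem \ref{main}, for any choice of infinitely divisible approximants. The last example also explains our choice of distances. An infinitely divisible measure has at most one atom in $(0,\infty)$, so no uniform limit theorem holds in the uniform distance between distribution functions.

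We turn to $\mm_0$. If $\nu$ has mean $m\in(0,\infty)$ and $u(z)=\eta_\nu(z/m)$, then
\begin{equation}\label{centered}
\eta_{\nu^{\mm_0n}}(z)=u^n(m^nz).
\end{equation}
When $m=1$ the two convolution powers coincide. In that case $\Phi(x)\to0$ as $x\to-\infty$, so the measures $\mu_t$ of Theorem \ref{main} also have mean one and form a $\mm_0$-semigroup. By dilation, Theorem \ref{main} holds for $\mm_0$ with $|\log r|+n|\log m|$ in place of $|\log r|$. A dependence on $m$ is unavoidable.

\begin{prop}\label{fail}
For $\nu=\frac12(\delta_{2/3}+\delta_2)$, the powers $\nu^{\mm_0n}$ converge weakly to a probability measure which is not a weak limit of $\mm_0$-infinitely divisible measures.
\end{prop}

\begin{proof}
Here $m=4/3$, and (\ref{twopoint}) gives $u(z)=z+z^2/(4(1-z))$. The point $\infty$ is a repelling fixed point of $u$ with multiplier $m$. By Poincar\'e's linearization theorem, the functions (\ref{centered}) converge to a nonconstant function $\Xi$, meromorphic in $\C\setminus\{0\}$, such that $\Xi(z)=u(\Xi(mz))$. Negative orbits of $u$ tend to $0$, so $\Xi(0-)=0$. Hence $\Xi=\eta_\mu$ for a probability measure $\mu$, which is discrete because $\Xi$ is meromorphic. Since $u$ has degree two, $\Xi$ is not a M\"obius map. Thus $\mu$ has at least two atoms in $(0,\infty)$, and $\Xi$ is not univalent on $\Omega$.

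On the other hand, a $\mm_0$-infinitely divisible measure other than $\delta_0$ becomes $\mm$-infinitely divisible after it is dilated to have mean one. Its transform $\eta$ is therefore univalent, and Hurwitz's theorem completes the proof.
\end{proof}

The same example shows that the factor $(1+|\log r|)^3$ in Theorem \ref{main} cannot be replaced by a constant. We do not claim that the exponent $3$ is sharp.

\section{Measures on the Unit Circle}

On $\T$, the functions $\eta_\mu$ are the analytic self-maps of the disk which fix the origin. Write $m_k(\mu)$ for the $k$th moment. The first $K$ moments and the first $K$ Taylor coefficients of $\eta_\mu$ are polynomials in each other.

By \cite[Theorems 4.2 and 4.6]{B}, the semigroups of either convolution are parametrized by analytic functions $B$ on the disk with $\Re B\le0$. For $\mm$, the maps $\eta_{\mu_t}$ form the flow of $zB(z)$. For $\mm_0$, one has $\eta_{\mu_t}(z)=u_t(e^{tB(0)}z)$, where $u_t$ is the local flow of $z(B(z)-B(0))$.

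\begin{thm}\label{circle}
For every $K\ge1$ there is a constant $C_K$ such that the following hold for every probability measure $\nu$ on $\T$.
\begin{enumerate}
\item There is a $\mm_0$-semigroup $\{\mu_t\}$ such that
\[
|m_k(\nu^{\mm_0n})-m_k(\mu_n)|\le C_K/n,\qquad k\le K,\ n\ge1.
\]
\item There are a $\mm$-semigroup $\{\mu_t\}$ and a root of unity $\omega$ such that
\[
|m_k(\nu^{\mm n})-\omega^{nk}m_k(\mu_n)|\le C_K/n,\qquad k\le K,\ n\ge1.
\]
If $|\arg m_1(\nu)|\le\pi/K$, one can take $\omega=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Implied constants may depend on $K$, and estimates for power series refer to their coefficients of degree at most $K+1$. Put $c=m_1(\nu)$ and $\eta_\nu(z)=zb(z)$. Both $n$th powers have transforms which are compositions of $n$ maps of the form $zb(\alpha z)$ with $|\alpha|\le1$. If $|c|\le1/e$, the Schwarz lemma gives $|b(z)|\le3/4$ for $|z|\le1/2$. The moments then decay exponentially, and $B=-1$ works in both parts. If $|c|=1$, then $\nu$ is a point mass and the result is trivial.

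We may therefore write $c=e^{-\varepsilon+i\theta}$ with $0<\varepsilon\le1$ and $|\theta|\le\pi$, and
\[
\eta_\nu(z)=cz(1+p(z)),\qquad p(z)=\sum_{k\ge1}p_kz^k.
\]
Since $\Re p\le e^\varepsilon-1$, we have $p_k=O(\varepsilon)$. The function $\tilde p=\varepsilon p/(e^\varepsilon-1)$ satisfies $\Re\tilde p\le\varepsilon$ and $\tilde p=p+O(\varepsilon^2)$.

For (1), take $B(z)=-\varepsilon+i\theta+\tilde p(e^{-i\theta}z)$. As in (\ref{centered}), the transforms to be compared are $u^n(c^nz)$ and $u_1^n(c^nz)$, where $u(z)=z(1+p(z/c))$. The series $u$ and $u_1$ are tangent to the identity, and they differ from it by $O(\varepsilon)$ and from each other by $O(\varepsilon^2)$. Composition with them acts on polynomials modulo $z^{K+1}$ by matrices $I+X$ and $I+X'$. Here $X,X'=O(\varepsilon)$ are strictly triangular, and $X-X'=O(\varepsilon^2)$. The binomial formula gives $u^n-u_1^n=O(\varepsilon(1+n\varepsilon)^K)$. Substitution of $c^nz$ supplies a factor $e^{-n\varepsilon}$, and the result is $O(1/n)$.

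For (2), we write $e^{i\theta}=\omega e^{i\delta}$ and choose an integer $q$ with $\omega^q=1$, as follows. If $|\theta|\le\pi/K$, let $\omega=1$, $q=1$ and $\delta=\theta$. Otherwise, if $e^{i\theta}$ is within an angle $K^{-2}$ of a root of unity of order at most $K$, let $\omega$ be that root, let $q$ be its order, and take $|\delta|\le K^{-2}$. In the remaining case let $\omega=1$, $q=K+1$ and $\delta=\theta$. Put $\lambda=\varepsilon-i\delta$, so that $c=\omega e^{-\lambda}$. In all cases, for $0\le j<k\le K$,
\begin{equation}\label{res}
|1-c^k|\gtrsim1\ \text{ if }q\nmid k,\qquad
\frac{c^j}{1-c^k}=\frac1{k\lambda}+O(1)\ \text{ if }q\mid k\text{ and }q\mid j.
\end{equation}
Let $B+\lambda$ be the average of the functions $\tilde p(\zeta z)$ over the $q$th roots of unity $\zeta$. Then $\Re B\le0$. For $k\ge1$, the coefficient $B_k$ equals $\tilde p_k$ if $q\mid k$, and $0$ otherwise.

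Let $h(z)=\sum_{k\ge0}h_kz^{k+1}$ and $g(z)=\sum_{k\ge0}g_kz^{k+1}$, with $h_0=g_0=1$, be the Koenigs series defined by $h\circ\eta_\nu=ch$ and $zBg'=-\lambda g$. Comparison of coefficients gives
\begin{align}
(1-c^k)h_k&=\sum_{j<k}c^jh_j\big((j+1)p_{k-j}+O(\varepsilon^2)\big),\label{hk}\\
k\lambda g_k&=\sum_{j<k}(j+1)B_{k-j}g_j.\label{gk}
\end{align}
Since $|1-c^k|\gtrsim\varepsilon$ and $|\lambda|\ge\varepsilon$, all these coefficients are $O(1)$. If $q\nmid k$, then $g_k=0$, and $h_k=O(\varepsilon)$ by (\ref{res}). If $q\mid k$, the terms of (\ref{hk}) with $q\nmid j$ are therefore $O(\varepsilon^2)$, and (\ref{res}) gives
\[
h_k=\frac1{k\lambda}\sum_{j<k}(j+1)B_{k-j}h_j+O(\varepsilon).
\]
By induction, $h_k-g_k=O(\varepsilon)$ for all $k\le K$. Because $g(\omega z)=\omega g(z)$, we have
\[
\eta_{\nu^{\mm n}}(z)=h^{-1}(c^nh(z)),\qquad\eta_{\mu_n}(\omega^nz)=g^{-1}(c^ng(z)).
\]
The coefficients of these series are polynomials in $c^n$ without constant term. Their difference is thus $O(\varepsilon e^{-n\varepsilon})=O(1/n)$.
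\end{proof}

When $\nu_j\to\delta_1$, no rotation is needed for large $j$. Part (2) is thus a quantitative form of the limit theorem of \cite{SH} on $\T$. It cannot be improved, even if the semigroup is allowed to depend on $n$.

\begin{prop}
For $K\ge2$, the order $1/n$ is optimal in both parts of Theorem \ref{circle}. For $K\ge3$, the factor $\omega$ cannot be omitted from part (2).
\end{prop}

\begin{proof}
Let $c=e^{-1/n}$ and $\eta_\nu(z)=z(c+z)/(1+cz)$. The first two coefficients of $\eta_{\nu^{\mm n}}$ are $a_1=1/e$ and $a_2=(1+1/c)a_1(1-a_1)$. They violate (\ref{pick2}) by an amount of order $1/n$, whereas every rotation of a member of a $\mm$-semigroup satisfies (\ref{pick2}).

For a member of a $\mm_0$-semigroup, the inequality $|B'(0)|\le-2\Re B(0)$ gives $|a_2|\le2|a_1|^2\log(1/|a_1|)$. For $\nu^{\mm_0n}$ we have instead $a_1=1/e$ and
\[
a_2/a_1^2=n(e^{2/n}-1)\ge2+2/n.
\]

For the last assertion, let $\varphi_t$ be the flow of $-z(1-z^2)/(1+z^2)$, which consists of odd maps. Take $n$ odd and $\eta_\nu=-\varphi_{1/n}$. Then $\eta_{\nu^{\mm n}}=-\varphi_1$ has multiplier $-1/e$, and its Koenigs series has $h_2=1$. Near this measure, $h_2$ is a continuous function of the first three moments. Consider a member of a $\mm$-semigroup whose first moment is close to $-1/e$. Rescale time so that it occurs at $t=1$, and put $\lambda=-B(0)$. Then $x=\Re\lambda/|\lambda|<1/3$ and $|B_k|\le2\Re\lambda$. By (\ref{gk}), $|g_2|\le x+4x^2<7/9$. Its first three moments therefore stay at a fixed positive distance from those of $\nu^{\mm n}$.
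\end{proof}

\end{document}
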